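\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,fullpage,mathrsfs}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\DF}{\mathrm{DF}_K}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\et}{\text{\upshape \'et}}
\newcommand{\rgam}{\mathbb{R}\Gamma}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Finite polynomial cohomology as an Ext group}
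\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Besser, Loeffler and Zerbes \cite{BLZ} attached to a polynomial $P$ a variant of the syntomic cohomology of Nekov\'a\v{r} and Nizio\l{} \cite{NN}. Their main theorem computes syntomic regulators on a smooth affine variety over a $p$-adic field, with arbitrary reduction, as traces of cup products in this theory.

 This note gives a simpler proof. We show that $P$-syntomic cohomology, in its Hyodo--Kato form, is corepresented by a single object of an elementary abelian category. The cup product is then the tensor product of morphisms, it is unique by Yoneda's lemma, and the regulator formula follows from its naturality. The proof needs no cochain formula for the product, no multiplicative spectral sequence, and no geometric construction depending on $P$.
\end{abstract}

\maketitle

\section{Preliminaries from linear algebra}

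 Our goal is Theorem \ref{thm:main}, which contains \cite[Theorem 3.2]{BLZ}. No result of \cite{BLZ} is used in the proofs; we cite that paper to compare definitions and statements.

 \subsection{Triples and their cohomology}
 \label{sect:triples}

  Fix a field $L$ and an element $q \in L^\times$. The letters $P$ and $Q$ denote elements of $1 + TL[T]$.

  \begin{definition}
   A \emph{triple} is a diagram of $L$-vector spaces
   \[ M = \bigl( M_{\HK} \xrightarrow{\ \iota\ } M_{\dR} \xleftarrow{\ \kappa\ } M_{\Fil} \bigr) \]
   together with endomorphisms $\Phi$ and $N$ of $M_{\HK}$ such that $N\Phi = q\Phi N$.
  \end{definition}

  The spaces may have infinite dimension, and $\iota$ and $\kappa$ are arbitrary linear maps. Triples therefore form an abelian category $\cT$, in which exactness is tested on the three components. We form tensor products componentwise over $L$, with operators $\Phi \otimes \Phi$ and $N \otimes 1 + 1 \otimes N$. This product is exact in each variable, so it passes to the bounded derived category $\Db(\cT)$.

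  As in \cite[\S 1.2]{BLZ}, let $C_P(M)$ be the complex
  \[ M_{\HK} \oplus M_{\Fil} \xrightarrow{\ \delta\ } M_{\HK} \oplus M_{\HK} \oplus M_{\dR} \xrightarrow{\ \delta\ } M_{\HK} \]
  in degrees $0, 1, 2$, where
  \[ \delta(u, v) = \bigl(P(\Phi)u,\ Nu,\ \iota u - \kappa v\bigr), \qquad \delta(w, x, y) = Nw - P(q\Phi)x. \]
  For a bounded complex of triples $(M, \dd)$, let $H^n_P(M)$ be the cohomology of the total complex, with differential $(-1)^a(\dd + \delta)$ on $C_P^a(M^b)$. An $n$-cocycle thus consists of elements $c_a \in C^a_P(M^{n-a})$ satisfying
  \begin{equation}
   \label{eq:cocycle}
   \dd c_0 = 0, \qquad \dd c_1 = \delta c_0, \qquad \dd c_2 = \delta c_1.
  \end{equation}
  For a single triple $M$, we identify $H^{a+b}_P(M[-b])$ with $H^a_P(M)$ by the identity map on cochains. We write $\partial y \in H^1_P(M)$ for the class of $(0, 0, y)$, where $y \in M_{\dR}$.

  The functors $C^a_P$ are exact, so the double complex gives a spectral sequence
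  \begin{equation}
   \label{eq:ss}
   H^a_P(H^b M) \Longrightarrow H^{a+b}_P(M).
  \end{equation}
  In particular $H^n_P$ is a functor on $\Db(\cT)$. Two edge maps of \eqref{eq:ss} occur in the regulator formula, and by functoriality both are given by truncation.
  \begin{itemize}
   \item[(E1)] If $M$ has no cohomology above degree $b$, the map $H^{b+1}_P(M) \to H^1_P(H^b M)$ is induced by $M \to (H^b M)[-b]$.
   \item[(E2)] If $M$ has no cohomology below degree $b$, the map $H^b_P(M) \to H^0_P(H^b M)$ is bijective, and its inverse is induced by $(H^b M)[-b] \to M$.
  \end{itemize}

 \subsection{The universal class}

  \begin{definition}
   Let $E_P$ be the triple
   \[ L[T]/(P) \xrightarrow{\ \mathrm{id}\ } L[T]/(P) \xleftarrow{\ \kappa\ } L, \qquad \Phi = T, \quad N = 0, \quad \kappa(1) = 1, \]
   and let $e_P = (1, 1) \in H^0_P(E_P)$.
  \end{definition}

  \begin{proposition}
   \label{prop:rep}
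   For every $M \in \Db(\cT)$ and $n \in \ZZ$, the map $\alpha \mapsto \alpha_*(e_P)$ is an isomorphism
   \[ \Hom_{\Db(\cT)}(E_P[-n], M) \cong H^n_P(M). \]
  \end{proposition}

  \begin{proof}
   Let $R = L\langle \Phi, N \rangle / (N\Phi - q\Phi N)$, a ring with basis $\{\Phi^i N^j\}_{i, j \ge 0}$. The triples
   \[ U = (R \xrightarrow{\mathrm{id}} R \leftarrow 0), \qquad V = (0 \to L \xleftarrow{\mathrm{id}} L), \qquad W = (0 \to L \leftarrow 0) \]
   corepresent the exact functors $M_{\HK}$, $M_{\Fil}$ and $M_{\dR}$ respectively, so they are projective. By Yoneda's lemma, $C_P = \Hom(F_\bullet, -)$ for a complex
   \[ F_2 = U \longrightarrow F_1 = U \oplus U \oplus W \longrightarrow F_0 = U \oplus V, \]
   and the cocycle $e_P$ is an augmentation $F_0 \to E_P$.

   We check that this is a resolution. Its $\HK$-component is
   \[ 0 \to R \xrightarrow{\ r \mapsto (rN,\, -rP(q\Phi))\ } R \oplus R \xrightarrow{\ (r, s) \mapsto rP(\Phi) + sN\ } R \to L[T]/(P) \to 0. \]
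   Right multiplication by $N$ is injective on $R$, and its cokernel is the domain $L[\Phi]$. This gives exactness except at $R \oplus R$. If $rP(\Phi) + sN = 0$, reduction modulo $RN$ shows that $r = r'N$. Then $(r'P(q\Phi) + s)N = 0$, so $s = -r'P(q\Phi)$, as required. The $\dR$-component contains the $\HK$-component as a subcomplex, with acyclic quotient $L \xrightarrow{-1} L$. The $\Fil$-component is $L \xrightarrow{\mathrm{id}} L$.

   Morphisms $E_P[-n] \to M$ are therefore homotopy classes of chain maps $(c_a \colon F_a \to M^{n-a})_a$. The equations for a chain map are \eqref{eq:cocycle}, and the null-homotopic maps are the coboundaries. The resulting isomorphism is natural in $M$ and sends the identity of $E_P[-n]$ to $e_P$, so it is the stated map.
  \end{proof}

  \begin{remark}
   The object $E_{1-T}$ is the unit of $\cT$. For this polynomial the proposition is a form of the known description of syntomic cohomology as an absolute Hodge cohomology, due in various settings to Bannai \cite{Ban}, Chiarellotto--Ciccioni--Mazzari \cite{CCM} and D\'eglise--Nizio\l{} \cite{DN}, after Beilinson \cite{Bei86}. Diagrams whose comparison maps need not be quasi-isomorphisms are already used in \cite{CCM}. What we add is the object $E_P$ for general $P$, which we have not found in the literature.
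  \end{remark}

 \subsection{Cup products}

  Following Besser \cite[Definition 4.1]{Bes}, write $P \star Q$ for the element of $1 + TL[T]$ whose roots, with multiplicity, are the products of a root of $P$ and a root of $Q$. Thus $(1 - T) \star P = P$. For $0$-cochains, put $(u, v) \otimes (u', v') = (u \otimes u', v \otimes v')$.

  \begin{proposition}
   \label{prop:cup}
   There is a unique family of maps
   \[ \cup \colon H^m_P(M) \times H^n_Q(M') \to H^{m+n}_{P \star Q}(M \otimes M'), \]
   natural in the bounded complexes $M$ and $M'$, which is given by $\otimes$ when $M$ and $M'$ are concentrated in degrees $m$ and $n$ respectively. It is bilinear, associative and graded-commutative.
  \end{proposition}

  \begin{proof}
   Up to a scalar, $P \star Q$ is the characteristic polynomial of $\Phi$ on $(E_P \otimes E_Q)_{\HK}$. By Cayley--Hamilton, $e_P \otimes e_Q$ lies in $H^0_{P \star Q}(E_P \otimes E_Q)$. A family which is natural for chain maps is natural on $\Db(\cT)$, so it must satisfy
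   \[ \alpha_*(e_P) \cup \beta_*(e_Q) = (\alpha \otimes \beta)_*(e_P \otimes e_Q) \]
   for all $\alpha \colon E_P[-m] \to M$ and $\beta \colon E_Q[-n] \to M'$. By Proposition \ref{prop:rep}, this formula both determines and defines $\cup$. The remaining assertions are the corresponding properties of the tensor product of morphisms.
  \end{proof}

  \begin{remark}
   \label{rem:same}
   In \cite[\S\S 1.3, 2.4]{BLZ} the product is given by cochain formulae, which depend on a scalar and on an identity $(P \star Q)(T_1 T_2) = aP(T_1) + bQ(T_2)$. Taking the scalar in $L$, these are universal expressions in $\Phi$, $\iota$ and $\kappa$, with leading term $(u \otimes u', v \otimes v')$. By uniqueness, every product of this shape is ours, whatever its other components are. (In particular we need not examine the signs in the last component, which differ between the two places cited.)
  \end{remark}

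  We shall need to evaluate only one product.

  \begin{proposition}
   \label{prop:partial}
   Let $M$ and $M'$ be triples, $y \in M_{\dR}$, and $\eta = (u, v) \in H^0_Q(M')$. For any $m$ and $n$, the product of $\partial y \in H^{m+1}_P(M[-m])$ and $\eta \in H^n_Q(M'[-n])$ is
   \[ \partial y \cup \eta = \partial(y \otimes \kappa v). \]
  \end{proposition}

  \begin{proof}
   We realize $\partial y$ by moving the filtration in a split extension, as in the usual description of the Bloch--Kato exponential. Let $G$ be the triple $M \oplus E_P$, modified by setting $\kappa(1) = y + 1$ for the generator $1$ of $(E_P)_{\Fil}$. It is an extension of $E_P$ by $M$. Let $G^\bullet = [G \to E_P]$, in degrees $m$ and $m+1$, and consider the inclusions
   \[ M[-m] \xrightarrow{\ s\ } G^\bullet \xleftarrow{\ s'\ } E_P[-m-1]. \]
   The map $s$ is a quasi-isomorphism.

   Let $\tilde e = (1, 1) \in C^0_P(G)$. Only $\kappa$ has been modified, so the total differentials of $\tilde e$ and of $\tilde e \otimes \eta \in C^0_{P \star Q}(G \otimes M')$ are
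   \[ e_P - (0, 0, y) \qquad \text{and} \qquad e_P \otimes \eta - (0, 0, y \otimes \kappa v). \]
   The first gives $s_*(\partial y) = s'_*(e_P)$. Using naturality and then the second, we obtain
   \[ (s \otimes 1)_*(\partial y \cup \eta) = (s' \otimes 1)_*(e_P \otimes \eta) = (s \otimes 1)_*\, \partial(y \otimes \kappa v). \]
   Since $(s \otimes 1)_*$ is bijective, the result follows.
  \end{proof}

 \subsection{Filtered $(\varphi, N, G_K)$-modules}
 \label{sect:modules}

  Let $K$ be a complete discretely valued field of characteristic $0$, with perfect residue field of characteristic $p$. Let $L \subseteq K$ be finite over $\Qp$, let $L_0$ be its maximal unramified subfield, and put $f = [L_0 : \Qp]$ and $q = p^f$.

  Write $\DF$ for Fontaine's abelian tensor category of weakly admissible filtered $(\varphi, N, G_K)$-modules (see \cite[\S 2.1]{DN}). An object $D$, with $D_{\st} = D^{G_K}$ and filtered $K$-vector space $D_K$, gives a triple
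  \[ \TT_L(D) = \bigl( D_{\st} \otimes_{L_0} L \to D_K \leftarrow \Fil^0 D_K \bigr), \qquad \Phi = \varphi^f \otimes 1. \]
  The functor $\TT_L$ is exact, because $G_K$ acts smoothly and morphisms in $\DF$ are strict for the filtration. For $A \in \Db(\DF)$ we put
  \[ H^n_{\st, L, P}(A) = H^n_P(\TT_L A), \qquad H^n_{\st}(A) = H^n_{\st, \Qp, 1-T}(A). \]
  The natural maps $\TT_L(D) \otimes \TT_L(D') \to \TT_L(D \otimes D')$ carry the product over to these groups. It remains natural, and Proposition \ref{prop:partial} continues to hold.

  Let $S(T) = 1 + T + \dots + T^{f-1}$. The formulae
  \[ (u, v) \mapsto (u, v), \qquad (w, x, y) \mapsto (S(\varphi)w, x, y), \qquad z \mapsto S(p\varphi)z \]
  define a chain map $C_{1-T}(\TT_{\Qp} D) \to C_{1-T}(\TT_L D)$, as in \cite[\S 2.2]{BLZ}. It induces a natural map
  \[ \ell \colon H^n_{\st}(A) \to H^n_{\st, L, 1-T}(A), \qquad \text{with } \ell(\partial y) = \partial y. \]

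 \subsection{Convenient modules and the trace}
 \label{sect:convenient}

  Suppose here that $K$ is finite over $\Qp$ and $L = K$. Then $\iota$ is injective on $\TT_K(D)$, so we may view $H^0_{\st, K, P}(D)$ as a subspace of $\Fil^0 D_K$. If $D$ is crystalline, this subspace consists of all $\eta \in \Fil^0 D_K$ with $P(\Phi)\eta = 0$.

  We call $D$ \emph{convenient} if $1 - \varphi$ and $1 - p\varphi$ are bijective on $D_{\st}$. These operators divide $1 - \varphi^f$ and $1 - q\varphi^f$, so the condition holds for the convenient modules of \cite[\S 3.1]{BLZ}. For such $D$ we have
  \begin{equation}
   \label{eq:convenient}
   \partial \colon D_K / \Fil^0 D_K \xrightarrow{\ \cong\ } H^1_{\st}(D).
  \end{equation}
  Indeed, subtracting $\delta((1 - \varphi)^{-1}w, 0)$ from a cocycle $(w, x, y)$ reduces us to $w = 0$, and the cocycle condition then forces $x = 0$. If $(0, 0, y) = \delta(u, v)$, then $u = 0$ and $y = -v$.

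  The triple attached to $\Qp(1)$ is $(K \xrightarrow{\mathrm{id}} K \leftarrow 0)$, with $\Phi = q^{-1}$ and $N = 0$. Its $1$-coboundaries are the elements $(P(q^{-1})u, 0, u)$. So if $P(q^{-1}) \ne 0$ there is a map
  \[ \tr_P \colon H^1_{\st, K, P}(\Qp(1)) \to K, \qquad (w, x, y) \mapsto y - w / P(q^{-1}), \]
  and $\tr_P(\partial y) = y$. If also $P(1) \ne 0$, every cocycle has $x = 0$, and $\tr_P$ is the isomorphism used in \cite[\S 1.4]{BLZ}.

\section{Finite polynomial cohomology of varieties}

 \subsection{Summary of Hyodo--Kato theory}

  Let $K$ and $L$ be as in \S\ref{sect:modules}. A variety is a reduced separated $K$-scheme of finite type. Put
  \[ D^b(X) = \mathbf{D}_{\mathrm{pst}}\bigl(H^b_{\et}(X_{\overline K}, \Qp)\bigr), \qquad D^b_c(X) = \mathbf{D}_{\mathrm{pst}}\bigl(H^b_{\et, c}(X_{\overline K}, \Qp)\bigr). \]
  We use the results of Beilinson \cite{Bei13} and Nekov\'a\v{r}--Nizio\l{} \cite{NN}, in the form given by D\'eglise and Nizio\l{} \cite[\S\S 2.3, 3.4, 4.2, 4.4]{DN}.

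  \begin{theorem}[Beilinson, Nekov\'a\v{r}--Nizio\l, D\'eglise--Nizio\l]
   \label{thm:input}
   To a variety $X$ are attached objects $\rgam(X)$ and $\rgam_c(X)$ of $\Db(\DF)$, contravariant for all morphisms and for proper morphisms respectively, and products
   \[ \rgam(X) \otimes \rgam(X) \to \rgam(X), \qquad \mu \colon \rgam(X) \otimes \rgam_c(X) \to \rgam_c(X), \]
   with the following properties.
   \begin{enumerate}
    \item Their cohomology objects are $D^b(X)$ and $D^b_c(X)$, on which the products induce the \'etale cup products.
    \item Applying $(-)_{\st}$ and $(-)_K$ gives the Hyodo--Kato and filtered de Rham complexes of $X$, without and with compact supports, together with their comparison maps and products.
    \item For $r \ge 0$ one has $H^n_{\syn}(X_h, r) = H^n_{\st}(\rgam(X)(r))$, and \eqref{eq:ss} is the syntomic descent spectral sequence.
   \end{enumerate}
  \end{theorem}

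  \begin{remark}
   This statement does not involve $P$. It supplies the complexes needed to write down the two sides of the regulator formula. Having them in $\Db(\DF)$ is only a convenience: the proof of Theorem \ref{thm:main} reads the same for the underlying complexes of triples.
  \end{remark}

 \subsection{$P$-syntomic cohomology, compact supports and traces}

  \begin{definition}
   \label{def:syn}
   For $r \in \ZZ$, put
   \[ H^n_{\syn, L, P}(X_h, r) = H^n_{\st, L, P}(\rgam(X)(r)), \qquad H^n_{\syn, L, P, c}(X_h, r) = H^n_{\st, L, P}(\rgam_c(X)(r)). \]
  \end{definition}

  The descent spectral sequences of these groups are instances of \eqref{eq:ss}. Their cup products are those of Proposition \ref{prop:cup}, followed by the products of Theorem \ref{thm:input}.

  \begin{remark}
   \label{rem:definition}
   Writing $c_0 = (u, v)$, $c_1 = (w, x, y)$ and $c_2 = z$ in \eqref{eq:cocycle} gives the cocycles $[u, v; w, x, y; z]$ of \cite[\S 2.4]{BLZ}, with the same signs. The products agree by Remark \ref{rem:same}. In \cite{BLZ} this Hyodo--Kato form of the theory is reached from an $h$-sheafified crystalline complex. The descent spectral sequence, and hence the trace and the notion of a lifting in their theorem, are defined through the Hyodo--Kato form. We therefore start from it. The crystalline description is neither used nor reproved here.
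  \end{remark}

  Let $X$ be smooth of pure dimension $d$. Since $\rgam_c(X)$ has no cohomology above degree $2d$, truncation followed by the \'etale trace gives a morphism
  \[ t_X \colon \rgam_c(X)(d+1) \to \Qp(1)[-2d]. \]

  \begin{definition}
   For $L = K$ and $P(q^{-1}) \ne 0$, put
   \[ \tr_{X, P} = \tr_P \circ\, (t_X)_* \colon H^{2d+1}_{\syn, K, P, c}(X_h, d+1) \to K. \]
  \end{definition}

  By (E1), this is the trace obtained from the descent spectral sequence in \cite[Definition 3.1]{BLZ}.

\section{Application to regulators}

 Finite polynomial cohomology was introduced by Besser, who used it to compute the $p$-adic Abel--Jacobi map in the case of good reduction \cite[Theorem 1.2]{Bes}. The formula below, for arbitrary reduction, is due to Besser, Loeffler and Zerbes. Versions of the theory with coefficients have since been built for semistable models by Huang--Wu \cite{HW} and Andreatta--Bertolini--Seveso--Venerucci \cite{ABSV}. Huang--Kazi--Marannino \cite{HKM} simplify the computation for diagonal classes by working with extensions; their formula for the logarithm of an extension \cite[\S 3]{HKM} is derived from the cochain products of \cite{BLZ}.

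 \subsection{The regulator formula}

  Let $K$ be finite over $\Qp$, take $L = K$, and let $X$ be a smooth affine variety of pure dimension $d$. Fix $j \ge 0$ and a convenient quotient $D$ of $D^d(X)(j)$. The Poincar\'e pairing
  \[ D^d(X)(j) \otimes D^d_c(X)(d+1-j) \to \Qp(1), \qquad \langle a, b \rangle = \tr(a \cup b), \]
  identifies $D^*(1)$ with a submodule of $D^d_c(X)(d+1-j)$. By Artin's vanishing theorem and duality, $D^b(X) = 0$ for $b > d$ and $D^b_c(X) = 0$ for $b < d$. The edge map (E1) and the isomorphism \eqref{eq:convenient} thus give a projection
  \[ \pr_D \colon H^{d+1}_{\syn}(X_h, j) \to H^1_{\st}(D^d(X)(j)) \to H^1_{\st}(D) \cong D_K / \Fil^0 D_K. \]
  Write $r_{\syn}$ for the syntomic regulator on motivic cohomology, and $r_{\syn, K} = \ell \circ r_{\syn}$.

  \begin{theorem}
   \label{thm:main}
   Suppose that $P(q^{-1}) \ne 0$, and let $\eta \in H^0_{\st, K, P}(D^*(1))$. Then $\eta$ has a unique lifting $\tilde\eta \in H^d_{\syn, K, P, c}(X_h, d+1-j)$, and for every $\xi \in H^{d+1}_{\syn}(X_h, j)$ we have
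   \[ \langle \pr_D(\xi), \eta \rangle = \tr_{X, P}\bigl( \ell(\xi) \cup \tilde\eta \bigr). \]
   In particular, if $D$ is crystalline and $\eta \in \Fil^0 D^*(1)_K$ satisfies $P(\Phi)\eta = 0$, then for all $z \in H^{d+1}_{\mot}(X, j)$
   \[ \langle \pr_D(r_{\syn}(z)), \eta \rangle = \tr_{X, P}\bigl( r_{\syn, K}(z) \cup \tilde\eta \bigr). \]
  \end{theorem}

  \begin{proof}
   Put $A = \rgam(X)(j)$ and $B = \rgam_c(X)(d+1-j)$. By the vanishing just recalled, truncation gives morphisms
   \[ \pi \colon A \to (H^d A)[-d] \to D[-d], \qquad \epsilon \colon D^*(1)[-d] \to (H^d B)[-d] \to B. \]
   By (E2), the unique lifting of $\eta$ is $\tilde\eta = \epsilon_* \eta$. If $y \in D_K$ represents $\pr_D(\xi)$, then $\pi_* \xi = \partial y$ by (E1), and hence $\pi_* \ell(\xi) = \partial y$.

   Let $\ev \colon D \otimes D^*(1) \to \Qp(1)$ be the evaluation map. We claim that
   \begin{equation}
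    \label{eq:square}
    t_X \circ \mu \circ (1 \otimes \epsilon) = \ev \circ\, (\pi \otimes 1) \colon\ A \otimes D^*(1)[-d] \longrightarrow \Qp(1)[-2d].
   \end{equation}
   The source has no cohomology above degree $2d$ and the target is concentrated in that degree, so a morphism between them is determined by its effect on $H^{2d}$. There both sides are $a \otimes b \mapsto \langle a, b \rangle$, by the definition of the embedding of $D^*(1)$. This proves the claim.

   Apply \eqref{eq:square} to the class $\ell(\xi) \cup \eta \in H^{2d+1}_{\st, K, P}(A \otimes D^*(1)[-d])$. Naturality of the product and Proposition \ref{prop:partial} give
   \[ (t_X)_*\bigl( \ell(\xi) \cup \tilde\eta \bigr) = \ev_*( \partial y \cup \eta ) = \partial \langle y, \eta \rangle. \]
   Applying $\tr_P$ gives the first formula. The second is the case $\xi = r_{\syn}(z)$, by the description of $H^0_{\st, K, P}$ in \S\ref{sect:convenient}.
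  \end{proof}

  \begin{remark}
   The second formula is \cite[Theorem 3.2]{BLZ}, without the hypothesis $P(1) \ne 0$. The proof given there rests on four things:
   \begin{enumerate}
    \item cochain formulae for the product, and homotopies showing independence of choices;
    \item the compatibility of the descent spectral sequence with these products;
    \item a repetition, for general $P$, of the crystalline comparison, Galois descent and $h$-descent arguments of \cite{NN};
    \item a motivic spectrum for each $P$, which supplies compact supports.
   \end{enumerate}
   Here (1) is replaced by the resolution in Proposition \ref{prop:rep}, and (2) by the equality \eqref{eq:square}. Items (3) and (4) do not arise, because in Definition \ref{def:syn} the polynomial enters only after the geometry is complete.
  \end{remark}

 \subsection{Cycles, units and symbols}

  The formulae used in applications follow by naturality as well. For this subsection only, we need the motivic origin of Theorem \ref{thm:input}: the complexes $\rgam(X)$ and $\rgam_c(X)$ are the values of a monoidal realization functor on Voevodsky's motives \cite[\S\S 4.2, 4.4]{DN}; see also \cite[Appendix B]{NN}. We use two consequences.
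  \begin{itemize}
   \item A class $z \in H^n_{\mot}(X, r)$ gives a morphism $\rho(z) \colon \Qp[-n] \to \rgam(X)(r)$, compatibly with products, and $r_{\syn}(z) = \rho(z)_*(1)$.
   \item A finite morphism $g \colon Z \to X$, with $Z$ smooth of pure dimension $d - c$, has a Gysin morphism $g_! \colon \rgam(Z)(-c)[-2c] \to \rgam(X)$. It realizes the motivic pushforward and is transpose to $g^*$ on compact supports. Omitting twists and even shifts, this says that
   \[ \rho(g_* z) = g_! \circ \rho(z), \qquad t_X \circ \mu \circ (g_! \otimes 1) = t_Z \circ \mu \circ (1 \otimes g^*). \]
  \end{itemize}

  \begin{proposition}
   The map $r_{\syn, K}$ is multiplicative. For $\eta$ and $\tilde\eta$ as in Theorem \ref{thm:main}, and any $z \in H^{d+1-2c}_{\mot}(Z, j-c)$, we have
   \[ \langle \pr_D(r_{\syn}(g_* z)), \eta \rangle = \tr_{Z, P}\bigl( r_{\syn, K}(z) \cup g^* \tilde\eta \bigr). \]
  \end{proposition}

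  \begin{proof}
   Since $\ell$ is natural and $\ell(1) = 1$, we have $r_{\syn, K}(z) = \rho(z)_*(1)$. So $r_{\syn, K}$ commutes with pushforward, and it is multiplicative because $1 \cup 1 = 1$. Apply the transposition identity to the external product of $r_{\syn, K}(z)$ and $\tilde\eta$, and then use Theorem \ref{thm:main}.
  \end{proof}

  Take $j = 2$ and let $Z$ be a curve. The cases $d = 3$ with $z = 1$, $d = 2$ with $z$ a unit, and $d = 1$ with $Z = X$ and $z$ a Steinberg symbol give, by linearity, Propositions 3.3, 3.4 and 3.5 of \cite{BLZ}.

\end{document}
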